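\documentclass{scrartcl}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Bes}{\mathcal{B}}
\newcommand{\Mix}{\mathcal{M}}
\newcommand{\EXP}{\mathbf{E}}
\newcommand{\PROB}{\mathbf{P}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\hfill$\Box$\medskip}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\LARGE\bfseries On the local adaptivity of over-parametrized deep neural networks learned by gradient descent}

\vspace{0.5cm}
Claude. Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract}\\

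Estimation of a regression function of spatially inhomogeneous smoothness is considered. Deep neural networks are known to outperform all linear estimates in this problem, provided that a non-convex least squares problem is solved globally. It is shown that gradient descent achieves the same. An over-parametrized logistic network with one batch normalization layer is initialized at random, and all its weights are trained by polynomially many gradient descent steps, without penalty, projection or added noise. With one integer parameter chosen by splitting the sample, the estimate attains the minimax rate, up to a logarithmic factor, simultaneously over the classes of bounded functions of isotropic, anisotropic and dominating mixed Besov smoothness, for every order of smoothness and every integrability index $1\le p\le\infty$. For $p<2$ every linear estimate is slower by a power of the sample size.

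\section{Introduction}

\subsection{Scope of this paper}
A function may be flat in most of its domain and have jumps or peaks at a few unknown places. A good estimate of such a function has to choose its resolution locally, using the observed responses. This ability is called local adaptivity. Kernel methods with a fixed kernel lack it, and since Suzuki (2019) it has been one of the standard theoretical explanations of why deep networks can be better than kernel methods.

The explanation has a gap. It concerns global minimizers of a non-convex empirical risk, whereas networks are trained by gradient descent. The existing proofs of optimal rates for gradient descent over classical smoothness classes, on the other hand, work in a regime where the network behaves like a kernel method. In this article we answer the question of whether a randomly initialized deep network trained by gradient descent can be locally adaptive.

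\subsection{Nonparametric regression}
Let $(X,Y),(X_1,Y_1),\dots,(X_n,Y_n)$ be independent and identically distributed with values in $[0,1]^d\times\R$. From the last $n$ pairs we want to construct an estimate $m_n$ of the regression function $m(x)=\EXP\{Y|X=x\}$. Its quality is measured by the expected $L_2$ error
\[
\EXP\int|m_n(x)-m(x)|^2\,\PROB_X(dx)
\]
(cf., e.g., Gy\"orfi et al.\ (2002)). We call an estimate \emph{linear} if
\[
m_n(x)=\sum_{i=1}^n W_i(x)\cdot Y_i,
\]
where the functions $W_i$ depend only on $X_1,\dots,X_n$ and on randomness independent of the data. Kernel smoothers, kernel ridge regression and networks in which gradient descent for the squared loss trains only the output weights, starting from zero, are linear for any fixed choice of their parameters.

\subsection{Rate of convergence}
Inhomogeneous smoothness is described by measuring differences in $L_p$ instead of in the supremum norm. Let $\Delta_{i,t}f(x)=f(x+t\mathbf{e}_i)-f(x)$, where $\mathbf{e}_i$ is the $i$-th unit vector. In the following definition $q$ is any fixed integer larger than the smoothness parameters.

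\begin{definition}\label{de1}
Let $1\le p\le\infty$ and $C>0$.

\noindent\textbf{a)} For $s_1,\dots,s_d>0$, the class $\Bes(s_1,\dots,s_d;p,C)$ consists of all measurable $m:\R^d\to[-C,C]$ with
\[
\|\Delta_{i,t}^q m\|_{L_p(\R^d)}\le C\cdot t^{s_i}\qquad(0<t\le1,\ i=1,\dots,d).
\]
\textbf{b)} For $s>0$, the class $\Mix(s,p,C)$ consists of all measurable $m:\R^d\to[-C,C]$ with
\[
\Big\|\Big(\prod_{i\in e}\Delta_{i,t_i}^q\Big)m\Big\|_{L_p(\R^d)}\le C\cdot\prod_{i\in e}t_i^{s}
\qquad(0<t_i\le1,\ \emptyset\ne e\subseteq\{1,\dots,d\}).
\]
\end{definition}

Part a) describes anisotropic Besov smoothness, and for $s_1=\dots=s_d$ the usual isotropic one. Part b) describes dominating mixed smoothness. In both parts the third Besov index is infinite, which gives the largest classes. If $1/s=\sum_i 1/s_i$, then $\min_{i\in e}t_i^{s_i}\le\prod_{i\in e}t_i^s$ for $t_i\le 1$, and therefore
\begin{equation}\label{eq:emb}
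\Bes(s_1,\dots,s_d;p,C)\subseteq\Mix(s,p,2^{qd}C).
\end{equation}
Up to logarithmic factors, the minimax rate on both classes is $n^{-\gamma}$ with
\begin{equation}\label{eq:gamma}
\gamma=\gamma(s,p)=\min\Big\{\frac{2s}{2s+1},\ s\cdot p\Big\}.
\end{equation}
For isotropic smoothness $\alpha$ we have $s=\alpha/d$, and the rate is $n^{-2\alpha/(2\alpha+d)}$ whenever $\alpha\ge d(1/p-1/2)$. If $p<2$, linear estimates cannot attain the minimax rate (cf.\ Donoho and Johnstone (1998) and Proposition \ref{pr1} below). For univariate functions of bounded variation, for instance, the minimax rate is $n^{-2/3}$, while linear estimates cannot be faster than $n^{-1/2}$.

\subsection{Least squares neural network estimates}
Suzuki (2019) showed that least squares estimates based on sparse deep ReLU networks are nearly minimax optimal on Besov classes and on classes of mixed smoothness, including the case $p<2$. Suzuki and Nitanda (2021) treated anisotropic classes, and Yang and Fan (2026) obtained further approximation and learning rates for anisotropic and mixed smoothness. Parhi and Nowak (2023) studied shallow networks with weight decay on classes of bounded variation type. Zhang and Wang (2023) proved that sums of many parallel deep networks with weight decay come arbitrarily close to the minimax rate on Besov classes.

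The statistical guarantees in these articles concern a global minimizer. Zhang and Wang (2023) explicitly leave its computation aside and suggest that their result may explain the behaviour of gradient methods. Banerjee and Sarkar (2026) have recently stressed again that the adaptivity in this line of work is a property of an idealized minimizer.

\subsection{Learning of neural network estimates}
Kohler (2025) proved that gradient descent achieves the rate $n^{-2\alpha/(2\alpha+d)+\epsilon}$ for regression functions of H\"older smoothness $\alpha\ge1/2$, which corresponds to $p=\infty$. His network is a linear combination of a very large number of small logistic networks, and his proof rests on the following idea. The random initialization already contains many approximate copies of every small network needed to approximate $m$, so the inner weights need hardly move. Since the weights stay bounded, the trained network is close to a piecewise polynomial, and so its complexity does not depend on the number of weights. This approach has been extended to dependent data (Kohler, Krzy\.zak and Molinero R\"omer (2026)) and to gradient descent with pruning (Kohler, Molinero R\"omer and Krzy\.zak (2026)).

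In Kohler (2025), as in the neural tangent kernel theory of Jacot, Gabriel and Hongler (2018), the network stays close to its linearization in the weights. Its resolution is the same everywhere and is fixed by the initialization. In view of the lower bound for linear estimates, a different mechanism is needed for $p<2$.

\subsection{Main results}
We add one batch normalization layer to the topology of Kohler (2025), just before the output, and initialize the small networks in two ways. One half starts with bounded inner weights and comparatively large scale parameters in the normalization layer. The other half starts with large inner weights and tiny scale parameters. All weights are then trained by gradient descent on the empirical $L_2$ risk with one constant stepsize. We show that the expected $L_2$ error is at most a constant times
\[
(\log n)^{2d+3}\cdot n^{-\gamma(s,p)}
\]
on every class of Definition \ref{de1}. The estimate does not depend on the parameters of the class. The number of weights and the number of steps are polynomial in $n$.

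The proof applies Kohler's idea outside the linearized regime. Firstly, we use the many approximate copies to show that the inner weights stay almost fixed even when the scale parameters grow by powers of $n$: copies grow at the same speed, so none of them acquires a large coefficient. A relative entropy argument then shows that gradient descent acts as if the second half of the network carried an $\ell_1$ penalty and the first half carried no penalty. Secondly, we approximate the low frequencies of $m$ by the first half and its local irregularities by the second half. Because of the normalization, a correction on a small set has a small $\ell_1$ cost. Thirdly, we bound the complexity of the first half by its smoothness and that of the second half by its $\ell_1$ norm.

\subsection{Discussion of related results}
Some algorithmic results in the direction of local adaptivity are available. Suzuki and Akiyama (2021) showed that noisy gradient descent with a ridge penalty beats linear estimates on a class of teacher networks. Qiao et al.\ (2024) obtained a nearly optimal rate in the interior of the design for univariate shallow ReLU networks and functions whose derivative has bounded variation. Their result assumes that training has reached a stable minimum with small training error. To our knowledge, there has been no unconditional proof that plain gradient descent on a randomly initialized network attains the minimax rate on a Besov class with $p<2$.

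It is well known that writing a coefficient as a product of two small weights favours sparse solutions, and that the size of the initialization interpolates between $\ell_1$ and $\ell_2$ behaviour (Woodworth et al.\ (2020)). Va\v{s}kevi\v{c}ius, Kanade and Rebeschini (2019) and Li et al.\ (2021) derived optimal rates for sparse linear regression from this, under restricted isometry or incoherence conditions, and Li and Lin (2024) studied adaptivity in sequence models. Zhou and Ge (2023) combined a linear and a quadratic parametrization in a linear model. Our features are randomly drawn networks which are trained themselves and of which many are almost identical, so conditions of this kind are not available.

The entropy argument is that for exponentiated gradient methods (Kivinen and Warmuth (1997)). See Amid and Warmuth (2020) for its use with squared weights, Va\v{s}kevi\v{c}ius, Kanade and Rebeschini (2020) for early stopping, and Chizat (2022) for particles whose masses change faster than their positions. We also use the usual dyadic decomposition for mixed smoothness (cf.\ D\~ung, Temlyakov and Ullrich (2018)), a Fourier representation as in Barron (1993), and Maurey's sampling argument (cf.\ Pisier (1981)).

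\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean norm and the associated operator norm, and set
\[
\|f\|_X^2=\int f^2\,d\PROB_X,\qquad
\langle f,g\rangle_n=\frac1n\sum_{i=1}^nf(X_i)g(X_i),\qquad
\|f\|_n^2=\langle f,f\rangle_n .
\]
Inside empirical norms and products, $Y$ stands for $(Y_1,\dots,Y_n)$. The norms $\|f\|_p$ and $\|f\|_\infty$ refer to $[0,1]^d$ with Lebesgue measure. A box is a product of intervals, and $|Q|$ is the volume of the box $Q$. For $\bj\in\N_0^d$ let $|\bj|=j_1+\dots+j_d$, and for $e\subseteq\{1,\dots,d\}$ let $\partial_e=\prod_{i\in e}\partial/\partial x^{(i)}$. Truncation to $[-\beta,\beta]$ is denoted by $T_\beta$. Numbered constants keep their value, while $c$ denotes a positive constant which may change from line to line.

\subsection{Outline}
Section \ref{se2} defines the estimate and states the results. Section \ref{se3} contains the proofs.

\section{Estimation of a regression function of inhomogeneous smoothness}\label{se2}

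Let $\sigma(z)=1/(1+e^{-z})$, applied to vectors componentwise, and fix $L\ge2$ and $r\ge2d$. A \emph{subnetwork} is a function $\phi_w=g^{(L)}$ defined by
\[
g^{(0)}(x)=x,\qquad g^{(l)}(x)=\sigma\big(A^{(l)}g^{(l-1)}(x)+b^{(l)}\big)\quad(l=1,\dots,L),
\]
with $r$ neurons in the layers $1,\dots,L-1$ and one neuron in layer $L$. The vector $w\in\R^D$, $D=D(d,L,r)$, collects the entries of all $A^{(l)}$ and $b^{(l)}$. We normalize the output by
\[
\psi_w(x)=\frac{\phi_w(x)}{\nu(w)},\qquad
\nu(w)=\big(\|\phi_w\|_n^2+\epsilon_n\big)^{1/2},\qquad \epsilon_n=\frac{\log n}{n}.
\]
This is batch normalization (Ioffe and Szegedy (2015)) over the full sample and without centering. Our network is
\begin{equation}\label{eq:net}
f_\bw(x)=\sum_{k=1}^{2K_n}v_k\cdot u_k\cdot\psi_{w_k}(x),\qquad \bw=(u_k,v_k,w_k)_{k=1,\dots,2K_n},
\end{equation}
where $u_k$ is the scale parameter of the normalization layer and $v_k$ is the output weight.

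The initialization depends on an integer $J\in\{0,\dots,\lfloor\log_2n\rfloor\}$. For $\bj\in\N_0^d$ with $|\bj|=J$, let $\W_\bj$ be the box of all $w$ for which the entries in the $i$-th column of $A^{(1)}$ lie in $[-2^{j_i},2^{j_i}]$ $(i=1,\dots,d)$, the entries of $b^{(1)}$ lie in $[-n^2,n^2]$, and all other entries lie in $[-1,1]$. Let $\W_*=[-n^8,n^8]^D$. Independently for all $k$, and independently of the data, we proceed as follows.
\begin{itemize}
\item For $k\le K_n$, draw $\bj$ uniformly from $\{\bj:|\bj|=J\}$ and then $w_k^{(0)}$ uniformly from $\W_\bj$. Set $u_k^{(0)}=K_n^{-1/4}$ and $v_k^{(0)}=0$.
\item For $k>K_n$, draw $w_k^{(0)}$ uniformly from $\W_*$. Set $u_k^{(0)}=K_n^{-1}$ and $v_k^{(0)}=0$.
\end{itemize}
With $F_n(\bw)=\|Y-f_\bw\|_n^2$ we compute
\[
\bw^{(t+1)}=\bw^{(t)}-\lambda_n\cdot\nabla_\bw F_n(\bw^{(t)})\qquad(t=0,\dots,t_n-1).
\]
The gradient is taken with respect to all weights and includes the dependence of $\nu(w_k)$ on $w_k$. For a constant $\kappa>0$ we use
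\[
K_n=\lceil n^\kappa\rceil,\qquad\lambda_n=\frac1{K_n^2},\qquad
t_n=\Big\lceil\frac{K_n^2\sqrt n}{(\log n)^2}\Big\rceil,\qquad\beta_n=\log n,
\]
and set $m_{n,J}=T_{\beta_n}f_{\bw^{(t_n)}}$.

The parameter $J$ is chosen by splitting the sample. With $n_1=\lceil n/2\rceil$, compute $m_{n_1,J}$ from the first $n_1$ observations for $J=0,\dots,\lfloor\log_2n_1\rfloor$. Our estimate $m_n$ is the first of these functions which minimizes
\[
\sum_{i=n_1+1}^n|T_{\beta_{n_1}}Y_i-m_{n_1,J}(X_i)|^2 .
\]

\begin{theorem}\label{th1}
There is $\kappa_0=\kappa_0(d,L,r)$ such that the following holds for $\kappa\ge\kappa_0$. Assume that
\begin{equation}\label{eq:mom}
\EXP\big\{e^{c_1Y^2}\big\}\le c_2
\end{equation}
for some $c_1,c_2>0$ and that $X$ has a density on $[0,1]^d$ bounded by $c_3$. Let $s>0$, $1\le p\le\infty$ and $C>0$, and assume that a version of the regression function belongs to $\Mix(s,p,C)$. Then for all $n\ge6$
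\[
\EXP\int|m_n(x)-m(x)|^2\,\PROB_X(dx)\le c_4\cdot(\log n)^{2d+3}\cdot n^{-\gamma(s,p)},
\]
where $c_4$ depends only on $d,L,r,\kappa,c_1,c_2,c_3,s,p,q$ and $C$. By (\ref{eq:emb}), such a bound also holds on $\Bes(s_1,\dots,s_d;p,C)$ with $1/s=\sum_i1/s_i$.
\end{theorem}

We deduce this from an oracle inequality for arbitrary design. A finite sum
\begin{equation}\label{eq:adm}
f^*=\sum_la_l\,\phi_{z_l}+\sum_lb_l\,\phi_{z'_l}
\end{equation}
is called \emph{admissible} if $z_l\in\bigcup_{|\bj|=J}\W_\bj$, $z_l'\in\W_*$ and $\sum_l|a_l|+\sum_l|b_l|\le M_n:=n^{2d+6}$. Its cost is
\[
\Gamma=\sum_l|b_l|\cdot\big(\|\phi_{z_l'}\|_X^2+\epsilon_n\big)^{1/2},
\]
which does not involve the $a_l$.

\begin{theorem}\label{th2}
Let $\kappa\ge\kappa_0$, let $X$ have any distribution on $[0,1]^d$, and assume (\ref{eq:mom}). Then for all $n\ge3$, all $J\in\{0,\dots,\lfloor\log_2n\rfloor\}$ and every non-random admissible $f^*$,
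\[
\EXP\|m_{n,J}-m\|_X^2\le c_5\cdot\Big(\|f^*-m\|_X^2+\frac{(\log n)^3}{\sqrt n}\cdot\Gamma+(\log n)^{2d+2}\cdot\frac{2^J}{n}\Big),
\]
where $c_5$ depends only on $d,L,r,\kappa,c_1$ and $c_2$.
\end{theorem}

The following lower bounds are of a classical type (cf.\ Donoho and Johnstone (1998), Suzuki and Nitanda (2021) and del \'Alamo, Li and Munk (2021)). We include a proof in order to have them for exactly our classes.

\begin{proposition}\label{pr1}
Let $X$ be uniform on $[0,1]^d$, and let $Y-m(X)$ be standard normal and independent of $X$. For an estimate $\hat m$, let $R$ be the supremum of $\EXP\|\hat m-m\|_X^2$ over $m\in\Bes(s_1,\dots,s_d;p,C)$, and let $1/s=\sum_i1/s_i$. There is $c>0$, depending only on the class, such that:

\noindent\textbf{a)} $R\ge c\cdot n^{-\gamma(s,p)}$ for every estimate.

\noindent\textbf{b)} If $p<2$ and $\hat m$ is linear, then $R\ge c\cdot n^{-b/(b+1)}$, where $b=\max\{sp,\,2s+1-2/p\}$. Here $b/(b+1)<\gamma(s,p)$.
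\end{proposition}

\noindent\textbf{Remark 1.} Bounded functions of bounded variation belong to $\Bes(1,\dots,1;1,C)$. Up to the logarithmic factor, Theorem \ref{th1} gives for them the rate $n^{-2/3}$ if $d=1$ and $n^{-1/d}$ if $d\ge2$. Functions of bounded Hardy--Krause variation on the cube, extended by zero, are almost everywhere signed mixtures of indicators of boxes and hence belong to $\Mix(1,1,C)$. For them the same estimate has the rate $n^{-2/3}$ in every dimension, which is the optimal exponent (cf.\ Fang, Guntuboyina and Sen (2021)).

\medskip
\noindent\textbf{Remark 2.} The inner weights $w_k$ are trained, but they move very little. The adaptation consists in the selection of subnetworks through the joint growth of $u_k$ and $v_k$. If only the $v_k$ were trained, $f_{\bw^{(t)}}$ would be a linear estimate for every $J$ and $t$, and Proposition \ref{pr1} b) would apply to it.

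\medskip
\noindent\textbf{Remark 3.} The exponent $\kappa_0$ does not depend on the smoothness, but it is large, so the result is not a practical recommendation for the size of the network. The range $p<1$, which Suzuki (2019) also covers for least squares estimates, is not treated here.

\section{Proofs}\label{se3}

In the proofs of Theorems \ref{th1} and \ref{th2} we may assume that $n$ exceeds a threshold depending only on the quantities listed there. For smaller $n$ the assertions follow from the truncation by enlarging the constants. We abbreviate $K=K_n$ and put
\[
\tau_n=\lambda_nt_n,\qquad\text{so that}\qquad
1\le\frac{\sqrt n}{(\log n)^2}\le\tau_n\le\frac{2\sqrt n}{(\log n)^2}.
\]

\subsection{Neural network optimization}

The first and second derivatives of $\phi_w(x)$ with respect to $w$ are fixed polynomials in $w$, $x$ and values of the bounded functions $\sigma,\sigma',\sigma''$. Moreover $n^{-1/2}\le\nu(w)\le2$. Hence there is $c_6=c_6(d,L,r)\ge1$ such that, for every sample,
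\begin{equation}\label{eq:H}
\max\big\{|\psi_w(x)|,\ \|\nabla_w\psi_w(x)\|,\ \|\nabla^2_w\psi_w(x)\|\big\}\le H_n:=n^{c_6}
\end{equation}
for all $x\in[0,1]^d$ and $w\in[-2n^8,2n^8]^D$. Also $\|\psi_w\|_n\le1$. Set
\[
\delta_n=\frac1{n^2H_nM_n},\qquad Z_n=n^d\cdot\big\lceil2\sqrt D\,n^8/\delta_n\big\rceil^D .
\]
We choose $\kappa_0=\kappa_0(d,L,r)$ so large that
\begin{equation}\label{eq:K}
\sqrt K\ge n^4H_n^2M_n^2Z_n .
\end{equation}

Cut every edge of each of the boxes $\W_\bj$ and $\W_*$ into $\lceil2\sqrt Dn^8/\delta_n\rceil$ equal parts. We call the resulting small boxes \emph{cells}. They have diameter at most $\delta_n$. An index $k$ \emph{belongs} to a cell of $\W_\bj$ (or of $\W_*$) if $w_k^{(0)}$ was drawn from that box and lies in that cell. Each half of the network has at most $Z_n$ cells, and they are equally likely. Let $E_1$ be the event that
\begin{equation}\label{eq:E1}
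\text{at least $K/(2Z_n)$ indices belong to every cell, and }\max_{i\le n}|Y_i|\le\beta_n .
\end{equation}
By Chebyshev's inequality for the binomial distribution, (\ref{eq:K}) and (\ref{eq:mom}),
\begin{equation}\label{eq:PE1}
\PROB(E_1^c)\le2Z_n\cdot\frac{4Z_n}{K}+n\,c_2\,e^{-c_1(\log n)^2}\le\frac1n .
\end{equation}

The rest of this subsection is deterministic. Write $f_t=f_{\bw^{(t)}}$ and
\[
\theta_{k,t}=u_k^{(t)}v_k^{(t)},\qquad
\theta_{k,t}^\pm=\tfrac14\big(u_k^{(t)}\pm v_k^{(t)}\big)^2,\qquad
\xi_{k,t}=2\lambda_n\big\langle Y-f_t,\psi_{w_k^{(t)}}\big\rangle_n .
\]
Then $\theta_{k,t}=\theta^+_{k,t}-\theta^-_{k,t}$. A gradient step adds $\xi_{k,t}v_k^{(t)}$ to $u_k^{(t)}$ and $\xi_{k,t}u_k^{(t)}$ to $v_k^{(t)}$, so
\begin{equation}\label{eq:mult}
\theta^\pm_{k,t+1}=\theta^\pm_{k,t}\cdot(1\pm\xi_{k,t})^2 .
\end{equation}
Finally, let
\[
S_t=\sum_k(\theta_{k,t}^++\theta_{k,t}^-)=\frac12\sum_k\big((u_k^{(t)})^2+(v_k^{(t)})^2\big),
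\]
so that $\sum_k|\theta_{k,t}|\le S_t$ and $S_0=(\sqrt K+1/K)/2$.

Our first lemma shows that over-parametrization keeps the inner weights in place.

\begin{lemma}\label{le1}
On $E_1$ we have for all $t\le t_n$
\[
S_t\le\sqrt K,\qquad\max_k\|w_k^{(t)}-w_k^{(0)}\|\le\delta_n,\qquad
F_n(\bw^{(t)})\le\dots\le F_n(\bw^{(0)})\le\beta_n^2 .
\]
\end{lemma}

\begin{proof}
The claims hold for $t=0$, since $f_0=0$. Assume that they hold up to some $t<t_n$. Then
\begin{equation}\label{eq:xi}
|\xi_{k,t'}|\le2\lambda_n\beta_n\le1/2\qquad(t'\le t).
\end{equation}

In the \emph{first step} we bound $S_{t+1}$. By (\ref{eq:mult}) and $\langle Y-f,f\rangle_n\le\|Y\|_n^2/4$, for $t'\le t$,
\[
S_{t'+1}-S_{t'}\le4\lambda_n\langle Y-f_{t'},f_{t'}\rangle_n+4\lambda_n^2\beta_n^2\sqrt K\le2\lambda_n\beta_n^2 .
\]
Hence $S_{t+1}\le S_0+2\tau_n\beta_n^2\le\sqrt K$.

In the \emph{second step} we consider the inner weights. Let $k$ and $k'$ belong to the same cell. Up to time $t$ their inner weights differ by at most $3\delta_n$, so (\ref{eq:H}) gives $|\xi_{k,t'}-\xi_{k',t'}|\le6\lambda_n\beta_nH_n\delta_n$. We have $\theta^\pm_{k,0}=\theta^\pm_{k',0}>0$, and $\log(1+\xi)$ has Lipschitz constant $2$ on $[-1/2,1/2]$. Thus (\ref{eq:mult}) implies
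\[
|\log\theta^\pm_{k,t'}-\log\theta^\pm_{k',t'}|\le24\,\tau_n\beta_nH_n\delta_n\le\log2\qquad(t'\le t).
\]
Averaging over the at least $K/(2Z_n)$ indices $k'$ in the cell yields
\[
|\theta_{k,t'}|\le\theta^+_{k,t'}+\theta^-_{k,t'}\le\frac{2S_{t'}}{K/(2Z_n)}\le\frac{4Z_n}{\sqrt K}.
\]
Since $\|\nabla_{w_k}F_n(\bw^{(t')})\|\le2\beta_nH_n|\theta_{k,t'}|$, we conclude from (\ref{eq:K}) that
\[
\|w_k^{(t+1)}-w_k^{(0)}\|\le8\tau_n\beta_nH_nZ_n/\sqrt K\le\delta_n .
\]

In the \emph{third step} we show that the empirical risk does not increase. By the first two steps, $\bw^{(t)}$ and $\bw^{(t+1)}$ lie in the convex set on which $\sum_k(u_k^2+v_k^2)\le2\sqrt K$ and all $w_k\in[-2n^8,2n^8]^D$. On this set,
\[
|f_\bw(x)|\le H_n\sqrt K,\qquad
\|\nabla_\bw f_\bw(x)\|^2\le H_n^2\sum_k(u_k^2+v_k^2+u_k^2v_k^2)\le3H_n^2K .
\]
The Hessian of $f_\bw(x)$ is block diagonal with one block for each $k$, so
\[
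\|\nabla^2_\bw f_\bw(x)\|\le H_n\max_k(1+|u_k|+|v_k|+|u_kv_k|)\le4H_n\sqrt K .
\]
Consequently
\[
\|\nabla^2_\bw F_n\|\le6H_n^2K+8(\beta_n+H_n\sqrt K)H_n\sqrt K\le22H_n^2K\le1/\lambda_n,
\]
and Taylor's formula gives $F_n(\bw^{(t+1)})\le F_n(\bw^{(t)})-\frac{\lambda_n}2\|\nabla_\bw F_n(\bw^{(t)})\|^2$.
\end{proof}

We can now identify the penalty which gradient descent imposes implicitly. It involves only the second half of the network, through
\[
\Theta=\sum_{k>K}|\theta_{k,t_n}| .
\]

\begin{theorem}\label{th3}
Let $f^*$ be admissible and set $\Gamma_n=\sum_l|b_l|\,\nu(z'_l)$. Then on $E_1$
\[
F_n(\bw^{(t_n)})+\frac{\Theta}{4\tau_n}\le\|Y-f^*\|_n^2+c\cdot\frac{\log n}{\tau_n}\cdot\Gamma_n+\frac2n .
\]
In particular, the choice $f^*=0$ shows that $\Theta\le n$ on $E_1$.
\end{theorem}

\begin{proof}
For each $l$, choose a cell of the first half containing $z_l$ and divide the number $a_l\nu(z_l)$ equally among the indices belonging to it. Do the same with $b_l\nu(z_l')$ and a cell of $\W_*$ containing $z_l'$. Let $\theta_k^*$ be the total received by the index $k$. Then
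\begin{equation}\label{eq:star}
\sum_k|\theta_k^*|\le2M_n,\qquad\max_k|\theta_k^*|\le\frac{4M_nZ_n}{K},\qquad\sum_{k>K}|\theta_k^*|\le\Gamma_n .
\end{equation}
By Lemma \ref{le1} and (\ref{eq:H}), the function $f_t^*=\sum_k\theta_k^*\psi_{w_k^{(t)}}$ satisfies
\begin{equation}\label{eq:close}
\|f_t^*-f^*\|_\infty\le2M_n\cdot2\delta_nH_n=4/n^2\qquad(t\le t_n).
\end{equation}

Put $\theta_k^{*\pm}=\theta_{k,0}^\pm+\max\{\pm\theta_k^*,0\}$. Then $\theta_k^{*+}-\theta_k^{*-}=\theta_k^*$, and the sum of all $\theta_k^{*\pm}$ is at most $S_0+2M_n\le\sqrt K$. For $a,b>0$ let $\ell(a,b)=a\log(a/b)-a+b\ge0$, and define
\[
\Phi_t=\sum_k\big(\ell(\theta_k^{*+},\theta_{k,t}^+)+\ell(\theta_k^{*-},\theta_{k,t}^-)\big).
\]
For $|\xi|\le1/2$ we have $\log(1+\xi)\ge\xi-\xi^2$, and hence
\[
\ell\big(a,b(1+\xi)^2\big)-\ell(a,b)\le2\xi(b-a)+\xi^2(b+2a).
\]
Together with (\ref{eq:mult}), (\ref{eq:xi}) and (\ref{eq:close}) this yields
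\begin{align*}
\Phi_{t+1}-\Phi_t
&\le2\sum_k\xi_{k,t}(\theta_{k,t}-\theta_k^*)+12\lambda_n^2\beta_n^2\sqrt K\\
&=4\lambda_n\langle Y-f_t,f_t-f_t^*\rangle_n+12\lambda_n^2\beta_n^2\sqrt K\\
&\le4\lambda_n\langle Y-f_t,f_t-f^*\rangle_n+2\lambda_n/n\\
&\le2\lambda_n\big(\|Y-f^*\|_n^2-F_n(\bw^{(t)})+1/n\big).
\end{align*}
We sum over $t<t_n$ and use that $F_n(\bw^{(t)})$ is non-increasing. The result is
\begin{equation}\label{eq:basic}
F_n(\bw^{(t_n)})+\frac{\Phi_{t_n}}{2\tau_n}\le\|Y-f^*\|_n^2+\frac{\Phi_0}{2\tau_n}+\frac1n .
\end{equation}

The two initial scales enter in the bound on $\Phi_0$. We have $\ell(b+y,b)\le y\log(1+y/b)$ for $y\ge0$. Moreover $\theta^\pm_{k,0}=1/(4\sqrt K)$ for $k\le K$ and $\theta^\pm_{k,0}=1/(4K^2)$ for $k>K$. By (\ref{eq:star}) and (\ref{eq:K}),
\[
\Phi_0\le2M_n\cdot\frac{16M_nZ_n}{\sqrt K}+\Gamma_n\log(1+8M_nK^2)\le\frac1n+c\,\Gamma_n\log n .
\]
To bound $\Phi_{t_n}$ from below we drop the terms with $k\le K$ and use
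\[
\ell(a,b)=\ell(a,b/2)-a\log2+b/2\ge b/2-a .
\]
This gives $\Phi_{t_n}\ge\Theta/2-\Gamma_n-1/K$. Inserting both bounds into (\ref{eq:basic}) completes the proof.
\end{proof}

\subsection{Neural network approximation}

The first half of the network will represent the low frequencies of $m$. Since admissible coefficients may be polynomially large, the following crude construction is enough.

\begin{lemma}\label{le2}
Let $|\bj|=J$, $\omega\in\prod_i[-2^{j_i},2^{j_i}]$ and $b\in\R$. There is a finite sum $\sum_la_l\phi_{z_l}$ with $z_l\in\W_\bj$ and $\sum_l|a_l|\le c\,n^{d+4}$ which differs from $\cos(\omega^Tx+b)$ by at most $c\,n^{-d-2}$ on $[0,1]^d$.
\end{lemma}

\begin{proof}
The function $\rho(y)=\sigma(y+1)-\sigma(y-1)$ is even and bounded by $c\,e^{-|y|}$. It is the convolution of the logistic density with $1_{[-1,1]}$, so $c_7:=\int\rho(y)\cos y\,dy=2\pi\sin(1)/\sinh(\pi)>0$. Hence
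\[
\cos(\omega^Tx+b)=\frac1{c_7}\int\rho(\omega^Tx-y)\cos(y+b)\,dy .
\]
On the cube $|\omega^Tx|\le dn$, so restricting the integral to $|y|\le2dn$ changes it by at most $c\,e^{-n}$. A sufficiently fine Riemann sum therefore approximates the cosine uniformly within $n^{-d-2}$. It is a linear combination of neurons $\sigma(\omega^Tx+y)$ with $|y|\le n^2$, and the absolute values of its coefficients sum to at most $c\,n$.

It remains to pass each neuron through the other layers. Let $\vartheta$ be the $(L-1)$-fold composition of $\sigma$ and let $h=n^{-d-3}$. Then $\vartheta'(0)>0$, and
\[
\Big|z-\frac{\vartheta(hz)-\vartheta(0)}{h\,\vartheta'(0)}\Big|\le c\,h\qquad(0\le z\le1).
\]
Both $\vartheta(h\,\sigma(\omega^Tx+y))$ and the constant $\vartheta(0)$ are subnetworks with weights in $\W_\bj$. Substituting them for the neurons adds an error of at most $c\,nh$ and gives coefficients whose absolute values sum to at most $c\,n/h$.
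\end{proof}

Of the second half we use only that it contains approximate indicators of boxes.

\begin{lemma}\label{le3}
For every box $B\subseteq[0,1]^d$ there is $z\in\W_*$ with $\|\phi_z-1_B\|_2\le c/n^2$.
\end{lemma}

\begin{proof}
Let the $i$-th edge of $B$ have endpoints $a_i\le b_i$. In the first layer use the $2d$ neurons $\sigma(n^8(a_i-x^{(i)}))$ and $\sigma(n^8(x^{(i)}-b_i))$, and denote their sum by $G(x)$. In the second layer compute $\sigma(n^8(1/2-G(x)))$, and in each further layer apply $y\mapsto\sigma(n^8(y-1/2))$. All other weights are zero.

Suppose that each $x^{(i)}$ has distance at least $n^{-4}$ from $a_i$ and $b_i$. Then $G(x)\le1/4$ if $x\in B$ and $G(x)\ge3/4$ otherwise, so $|\phi_z(x)-1_B(x)|\le e^{-n^8/4}$. The remaining points of the cube have measure at most $4d\,n^{-4}$.
\end{proof}

Indicators suffice for every order of smoothness, because the cost depends on the sum of the coefficients and not on their number. The next lemma uses the telescoping sum over orthants from Kohler (2025, Lemma 6), for polynomials of degree zero, and bounds its coefficients. For a closed box $Q$ with side lengths $h_1,\dots,h_d>0$ and a smooth function $f$, set
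\[
V(f,Q)=2^d\sum_{e\subseteq\{1,\dots,d\}}\Big(\prod_{i\in e}h_i\Big)\frac1{|Q|}\int_Q|\partial_ef(x)|\,dx .
\]

\begin{lemma}\label{le4}
On $Q$ we have $|f|\le V(f,Q)$, and $f$ is the uniform limit of finite sums $\sum_lb_l1_{B_l}$ with boxes $B_l\subseteq Q$ and $\sum_l|b_l|\le V(f,Q)$.
\end{lemma}

\begin{proof}
By rescaling we may assume $Q=[0,1]^d$. The fundamental theorem of calculus, applied in each coordinate, gives
\[
f(x)=\sum_{e}\int_{\prod_{i\in e}[0,x^{(i)}]}\partial_ef(y_e,0)\,dy_e=\mu([0,x])
\]
for a signed measure $\mu$ on $Q$. Here $(y_e,0)$ has zero coordinates outside $e$, and the term with $e=\emptyset$ is $f(0)$. Applying $|g(0)|\le\int_0^1(|g|+|g'|)$ in the coordinates outside $e$ shows that each of the $2^d$ terms contributes at most $\sum_{e'}\int_Q|\partial_{e'}f|$ to the total variation of $\mu$. So the total variation is at most $V(f,Q)$, which proves the first claim.

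Let $\mu_N$ be the image of $\mu$ under rounding all coordinates up to multiples of $1/N$. Then
\[
\sum_y\mu_N(\{y\})\cdot1_{[y,\mathbf 1]}(x)=f(\lfloor Nx\rfloor/N),
\]
and the right-hand side converges uniformly to $f(x)$.
\end{proof}

We combine these lemmas in our main approximation result.

\begin{theorem}\label{th4}
Let $m\in\Mix(s,p,C)$, let $X$ have a density bounded by $c_3$, and set $\gamma=\gamma(s,p)$ and $J=\lfloor(\log_2n)/(2s+1)\rfloor$. For large $n$ there is an admissible $f^*$ with
\[
\|f^*-m\|_X^2\le c\,(\log n)^{2d}\,n^{-\gamma}
\qquad\text{and}\qquad
\frac{\Gamma}{\sqrt n}\le c\,(\log n)^{d+1/2}\,n^{-\gamma}.
\]
\end{theorem}

\begin{proof}
Since $\|\cdot\|_X^2\le c_3\|\cdot\|_2^2$, we can work with Lebesgue measure.

In the \emph{first step} we decompose $m$. Let $\chi$ be an even $C^\infty$ function which equals $1$ on $[-1/2,1/2]$ and vanishes outside $[-1,1]$, and let $\eta(\omega)=\chi(\omega)-\chi(2\omega)$. Let $k_0$ be the function with Fourier transform $\chi$, and for $j\ge1$ let $k_j$ have Fourier transform $\eta(2^{-j}\omega)$. Put $k_\bj(x)=\prod_ik_{j_i}(x^{(i)})$ and $g_\bj=m*k_\bj$.

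The function $\eta$ is supported in $1/4\le|\omega|\le1$. Thus $\eta(\omega)=(e^{\mathrm i\omega}-1)^q\,\tilde\eta(\omega)$ with $\tilde\eta$ smooth and compactly supported. It follows that
\[
g_\bj=\Big(\Big(\prod_{i:j_i\ge1}\Delta^q_{i,2^{-j_i}}\Big)m\Big)*\tilde k_\bj,
\qquad\tilde k_\bj(x)=\prod_i2^{j_i}\zeta_i(2^{j_i}x^{(i)}),
\]
where each $\zeta_i$ is one of two fixed Schwartz functions. By Young's inequality, for $\bj\ne0$ and all $e$,
\begin{equation}\label{eq:block}
\Big(\prod_{i\in e}2^{-j_i}\Big)\|\partial_eg_\bj\|_p\le c\,2^{-s|\bj|},
\qquad
\Big(\prod_{i\in e}2^{-j_i}\Big)\|\partial_eg_\bj\|_\infty\le c .
\end{equation}
These norms are taken on the unit cube. If $p>2$, then (\ref{eq:block}) therefore also holds with $p=2$, and $\gamma(s,2)=\gamma(s,p)$. So we assume $1\le p\le2$ from now on.

By (\ref{eq:block}), $\|g_\bj\|_2^2\le\|g_\bj\|_\infty^{2-p}\|g_\bj\|_p^p\le c\,2^{-sp|\bj|}$. Hence $\sum_\bj g_\bj$ converges absolutely in $L_2([0,1]^d)$. Its limit is $m$, because the partial sums over $\{0,\dots,N\}^d$ are convolutions of the bounded function $m$ with an approximate identity. Furthermore,
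\begin{equation}\label{eq:tail}
\sum_{|\bj|>\log_2n}\|g_\bj\|_2\le c\,(\log n)^{d-1}n^{-sp/2}\le c\,(\log n)^{d-1}n^{-\gamma/2}.
\end{equation}

In the \emph{second step} we consider $|\bj|\le J$. Since $k_\bj$ decays rapidly, uniformly in $\bj$, the function $(m1_{[-n,n]^d})*k_\bj$ differs from $g_\bj$ by at most $c/n$ on the cube. Its Fourier transform is continuous, bounded by $c\,n^d$ and supported in $\prod_i[-2^{j_i},2^{j_i}]$, a set of volume at most $2^dn$. By Fourier inversion and a Riemann sum, $g_\bj$ is thus uniformly within $c/n$ of a finite combination of functions $\cos(\omega^Tx+b)$, with $\omega$ in this set and with coefficients whose absolute values sum to at most $c\,n^{d+1}$.

We apply Lemma \ref{le2} to each cosine, with some $\bj'$ such that $\bj'\ge\bj$ componentwise and $|\bj'|=J$. This approximates $g_\bj$ within $c/n$ by a sum $\sum_la_l\phi_{z_l}$ with $z_l\in\W_{\bj'}$ and $\sum_l|a_l|\le c\,n^{2d+5}$.

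In the \emph{third step} we consider $J<|\bj|\le\log_2n$. Divide the cube into $2^{|\bj|}$ boxes $Q$ with side lengths $2^{-j_i}$, and put $\alpha_Q=|Q|^{1/2}\,V(g_\bj,Q)$. Jensen's inequality and (\ref{eq:block}) give $V(g_\bj,Q)\le c$ and
\[
\sum_Q\alpha_Q^p=2^{|\bj|(1-p/2)}\sum_Q|Q|\,V(g_\bj,Q)^p\le c\,2^{|\bj|(1-p/2-sp)} .
\]
The function $y\mapsto n^{-(1-p/2)}\,y^{1-p/2-sp}$ is monotone. It equals $n^{-2s/(2s+1)}$ at $y=n^{1/(2s+1)}$ and $n^{-sp}$ at $y=n$, and $2^{|\bj|}$ lies between these two points. Because $1\le p\le2$, we obtain
\begin{equation}\label{eq:thr}
\sum_{Q:\,\alpha_Q\le n^{-1/2}}\alpha_Q^2+\frac1{\sqrt n}\sum_{Q:\,\alpha_Q>n^{-1/2}}\alpha_Q
\le n^{-(1-p/2)}\sum_Q\alpha_Q^p\le c\,n^{-\gamma}.
\end{equation}

On the boxes with $\alpha_Q\le n^{-1/2}$ we approximate $g_\bj$ by zero. Lemma \ref{le4} gives $\int_Qg_\bj^2\le\alpha_Q^2$, so the resulting squared error is at most $c\,n^{-\gamma}$. On each other box we approximate $g_\bj$ within $1/n$ by a sum $\sum_lb_l1_{B_l}$ from Lemma \ref{le4}, and then replace every $1_{B_l}$ by the subnetwork $\phi_{z'_l}$ from Lemma \ref{le3}. The absolute values of all these coefficients sum to at most $c\,2^{|\bj|}\le c\,n$, so the replacement adds at most $c/n$ to the $L_2$ distance.

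For $B_l\subseteq Q$ we have, since $|Q|\ge1/n$,
\[
\big(\|\phi_{z_l'}\|_X^2+\epsilon_n\big)^{1/2}\le c\,(\log n)^{1/2}\,|Q|^{1/2}.
\]
By (\ref{eq:thr}), the contribution of this $\bj$ to $\Gamma/\sqrt n$ is at most $c\,(\log n)^{1/2}n^{-\gamma}$.

Let $f^*$ be the sum of the approximations from the second and third steps. There are at most $c\,(\log n)^d$ of them, and each has $L_2$ distance at most $c\,n^{-\gamma/2}$ from the corresponding $g_\bj$. Together with (\ref{eq:tail}) this proves both inequalities. The absolute values of all coefficients sum to at most $c\,(\log n)^dn^{2d+5}\le M_n$, so $f^*$ is admissible.
\end{proof}

\subsection{Neural network generalization}

Following Kohler (2025, Lemma 12), we replace subnetworks with bounded weights by piecewise Taylor polynomials. Using analyticity instead of a fixed number of derivatives reduces the loss from $n^\epsilon$ to a power of $\log n$.

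\begin{lemma}\label{le5}
There is a non-random linear space $\V$ of functions on $[0,1]^d$ with
\[
1\le\dim\V\le c\,(\log n)^{2d-1}\,2^J
\]
and the following property. If $w$ has distance at most $1$ from $\bigcup_{|\bj|=J}\W_\bj$, then $\|\phi_w-g\|_\infty\le1/(n^3\sqrt K)$ for some $g\in\V$.
\end{lemma}

\begin{proof}
For complex $z$ with $|\mathrm{Im}\,z|<\pi/2$ we have $\mathrm{Re}\,e^{-z}>0$. Hence $|\sigma(z)|\le1$ and $|\sigma'(z)|=|\sigma(z)\sigma(-z)|\le1$, which implies $|\mathrm{Im}\,\sigma(z)|\le|\mathrm{Im}\,z|$.

Let $w$ have distance at most $1$ from $\W_\bj$, let $c_8=1/(2d(2r)^{L-1})$, and let $x\in\mathbb C^d$ satisfy $|\mathrm{Im}\,x^{(i)}|\le c_82^{-j_i}$ for all $i$. By induction, the arguments of $\sigma$ in layer $l$ have imaginary parts of absolute value at most $2dc_8(2r)^{l-1}\le1$. Thus $\phi_w$ is holomorphic and bounded by $1$ near this set.

Divide the cube into at most $c\,2^J$ boxes whose $i$-th side has length at most $c_82^{-j_i}/2$, and expand $\phi_w$ at a corner of each box. By Cauchy's estimates, the Taylor term with multi-index $\mathbf a$ is bounded by $2^{-|\mathbf a|}$ on the box. Omitting all terms with $\max_ia_i\ge N$ causes an error of at most $d\,2^{d-N}$, which is small enough for some $N\le c\log n$. The corresponding piecewise polynomials form a space of dimension at most $c\,2^JN^d$. Let $\V$ be the sum of these spaces over the at most $(J+1)^{d-1}$ values of $\bj$.
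\end{proof}

This argument is of no use for the second half of the network, whose inner weights are large. We will instead reduce that half to a few subnetworks. Let $\mathcal C$ be the set of centers of the cells of $\W_*$, and for $N\in\N$ define the non-random class
\[
\G_N=\bigcup_{z_1,\dots,z_N\in\mathcal C}\big(\V+\mathrm{span}\{\phi_{z_1},\dots,\phi_{z_N}\}\big).
\]
Put $\bar Y=T_{\beta_n}Y$, $\bar m(x)=\EXP\{\bar Y|X=x\}$ and
\[
U_n(f)=\|f-\bar m\|_X^2-2\big(\|\bar Y-f\|_n^2-\|\bar Y-\bar m\|_n^2\big).
\]
By Jensen's inequality and (\ref{eq:mom}),
\begin{equation}\label{eq:trunc}
\|\bar m-m\|_X^2\le\EXP\{Y^2\,1_{\{|Y|>\beta_n\}}\}\le c/n .
\end{equation}

We use two results from Gy\"orfi et al.\ (2002). Let $\mathcal N_1(\epsilon,\F)$ be the supremum, over all choices of $n$ points, of the $\epsilon$-covering number of $\F$ in the empirical $L_1$ norm. Their Theorem 11.4, applied after division by $\beta_n$, states that for a class $\F$ of functions bounded in absolute value by $\beta_n$ and for $y>0$,
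\begin{equation}\label{eq:gy}
\PROB\Big\{\sup_{f\in\F}U_n(f)>\beta_n^2\,y\Big\}\le14\cdot\mathcal N_1\Big(\frac{\beta_ny}{80},\F\Big)\cdot\exp\Big(-\frac{ny}{5136}\Big).
\end{equation}
The value of the truncation level plays no role in this inequality. Their Theorems 9.4 and 9.5 imply that a linear space $\mathcal H$ of dimension $N\ge1$ satisfies
\begin{equation}\label{eq:cov}
\mathcal N_1\Big(\frac{\beta_n}{80n},\{T_{\beta_n}f:f\in\mathcal H\}\Big)\le n^{cN}.
\end{equation}

\begin{lemma}\label{le6}
There are constants $c_9,c_{10}$ and an event $E_2$ with $\PROB(E_2^c)\le2/n$ on which
\begin{align}
\|\psi_z\|_X^2&\le c_9&&(z\in\mathcal C),\label{eq:norm}\\
U_n(T_{\beta_n}f)&\le c_{10}\,(\log n)^3\cdot\frac{\dim\V+N}{n}&&(N\in\N,\ f\in\G_N).\label{eq:dev}
\end{align}
\end{lemma}

\begin{proof}
Let $c_9\ge2$. If $\|\phi_z\|_X^2\le c_9\epsilon_n$, then (\ref{eq:norm}) holds for this $z$. Otherwise, since $0\le\phi_z^2\le1$, Chernoff's inequality gives
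\[
\PROB\big\{\|\phi_z\|_n^2<\|\phi_z\|_X^2/2\big\}\le\exp(-n\|\phi_z\|_X^2/8)\le n^{-c_9/8}.
\]
As $|\mathcal C|\le Z_n\le n^c$, inequality (\ref{eq:norm}) fails with probability at most $1/n$ if $c_9$ is large.

The class $\G_N$ is a union of at most $Z_n^N$ linear spaces of dimension at most $\dim\V+N$. By (\ref{eq:gy}) and (\ref{eq:cov}), inequality (\ref{eq:dev}) fails for a given $N$ with probability at most
\[
14\,Z_n^N\,n^{(c-c_{10}/5136)(\dim\V+N)}\le n^{-2N},
\]
provided that $c_{10}$ is large. These bounds sum to at most $1/n$.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}

In the first three steps we fix an outcome in $E_1\cap E_2$.

In the \emph{first step} we simplify the trained network. For $k\le K$ we replace $\phi_{w_k^{(t_n)}}$ by an element of $\V$, which is possible by Lemmas \ref{le1} and \ref{le5}. Since $\sum_k|\theta_{k,t_n}|\le\sqrt K$ and $1/\nu\le\sqrt n$, this changes the network by at most $1/n^2$. For $k>K$ we replace $w_k^{(t_n)}$ by the center $z(k)$ of the cell to which $k$ belongs. By Lemma \ref{le1}, (\ref{eq:H}) and $\Theta\le n$, this changes the network by at most $2\delta_nH_n\Theta\le1/n^2$. Hence there is $g\in\V$ such that, with $h=\sum_{k>K}\theta_{k,t_n}\psi_{z(k)}$,
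\begin{equation}\label{eq:gh}
\|f_{t_n}-g-h\|_\infty\le\frac2{n^2}
\qquad\text{and therefore}\qquad
\|Y-g-h\|_n^2\le F_n(\bw^{(t_n)})+\frac1n .
\end{equation}

In the \emph{second step} we apply Maurey's argument to $h$. Let
\[
N=1+\big\lfloor\Theta\sqrt n/(\log n)^{3/2}\big\rfloor .
\]
Draw $k_1,\dots,k_N$ independently from $\{K+1,\dots,2K\}$ with probabilities $|\theta_{k,t_n}|/\Theta$, and set
\[
\tilde h=\frac\Theta N\sum_{l=1}^N\mathrm{sign}(\theta_{k_l,t_n})\,\psi_{z(k_l)} .
\]
If $\Theta=0$, set $\tilde h=0$. Denote the expectation over this auxiliary sampling by $\EXP'$. Then $\EXP'\tilde h=h$, and from $\|\psi_z\|_n\le1$ and (\ref{eq:norm}) we get
\begin{equation}\label{eq:mau}
\EXP'\|Y-g-\tilde h\|_n^2\le\|Y-g-h\|_n^2+\frac{\Theta^2}N,
\qquad
\EXP'\|\tilde h-h\|_X^2\le c_9\frac{\Theta^2}N .
\end{equation}
Each $\psi_z$ is a multiple of $\phi_z$, so $g+\tilde h\in\G_N$ although the normalization depends on the data.

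In the \emph{third step} we bound the $L_2$ error on $E_1\cap E_2$. There $\bar Y_i=Y_i$ for all $i$, and truncation at $\beta_n$ does not increase the empirical risk. Using (\ref{eq:dev}), (\ref{eq:gh}), (\ref{eq:mau}) and the choice of $N$, we obtain
\begin{align*}
&\|m_{n,J}-\bar m\|_X^2\\
&\quad\le3\,\EXP'\|T_{\beta_n}(g+\tilde h)-\bar m\|_X^2+3\,\EXP'\|\tilde h-h\|_X^2+\frac{12}{n^4}\\
&\quad\le6\big(F_n(\bw^{(t_n)})-\|\bar Y-\bar m\|_n^2\big)+c\,\frac{\Theta^2}N+c\,(\log n)^3\,\frac{\dim\V+N}n\\
&\quad\le6\big(F_n(\bw^{(t_n)})-\|\bar Y-\bar m\|_n^2\big)+c\,\frac{(\log n)^{3/2}}{\sqrt n}\,\Theta+c\,(\log n)^3\,\frac{\dim\V}n .
\end{align*}
Since $1/\tau_n\ge(\log n)^2/(2\sqrt n)$, the term containing $\Theta$ is at most $6\Theta/(4\tau_n)$ for large $n$. It is therefore absorbed by the implicit penalty in Theorem \ref{th3}, and we arrive at
\begin{equation}\label{eq:fin}
\|m_{n,J}-\bar m\|_X^2\le6\big(\|\bar Y-f^*\|_n^2-\|\bar Y-\bar m\|_n^2\big)
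+c\,\frac{(\log n)^3}{\sqrt n}\,\Gamma_n+c\,(\log n)^{2d+2}\,\frac{2^J}n .
\end{equation}

In the \emph{fourth step} we take expectations. For every outcome, the left-hand side of (\ref{eq:fin}) is at most $4\beta_n^2$ and the right-hand side is at least $-24\beta_n^2$. So (\ref{eq:fin}) holds everywhere after adding $28\beta_n^2\,1_{(E_1\cap E_2)^c}$ on the right. By (\ref{eq:PE1}) and Lemma \ref{le6}, this term has expectation at most $84\beta_n^2/n$. As $f^*$ is non-random, the difference in brackets has expectation $\|f^*-\bar m\|_X^2$, and Jensen's inequality gives $\EXP\Gamma_n\le\Gamma$. By (\ref{eq:trunc}) we can replace $\bar m$ by $m$ on both sides at the price of a larger constant. \hfill$\Box$

\subsection{Proof of Theorem \ref{th1}}

Let $J^*=\lfloor(\log_2n_1)/(2s+1)\rfloor$. Then $2^{J^*}/n_1\le c\,n^{-\gamma}$, so Theorems \ref{th2} and \ref{th4}, applied with sample size $n_1$, yield
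\begin{align*}
\EXP\|m_{n_1,J^*}-m\|_X^2
&\le c\,\big((\log n)^{2d}+(\log n)^{d+7/2}+(\log n)^{2d+2}\big)\,n^{-\gamma}\\
&\le c\,(\log n)^{2d+3}\,n^{-\gamma}.
\end{align*}

It remains to account for the choice of $J$. Define $\bar Y$ and $\bar m$ with the truncation level $\beta_{n_1}$, and let $\|\cdot\|_{\mathrm{te}}$ and $U_{\mathrm{te}}$ be the analogues of $\|\cdot\|_n$ and $U_n$ for the last $n-n_1$ observations. The definition of $m_n$ implies
\[
\|m_n-\bar m\|_X^2\le2\big(\|\bar Y-m_{n_1,J^*}\|_{\mathrm{te}}^2-\|\bar Y-\bar m\|_{\mathrm{te}}^2\big)+\max_JU_{\mathrm{te}}(m_{n_1,J}).
\]
Condition on the first $n_1$ observations and on the initializations. The candidates then form a fixed class of at most $n$ functions. Integrating (\ref{eq:gy}) shows that the maximum has expectation at most $c\,(\log n)^3/n$. Hence
\[
\EXP\|m_n-\bar m\|_X^2\le2\,\EXP\|m_{n_1,J^*}-\bar m\|_X^2+c\,\frac{(\log n)^3}n ,
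\]
and the theorem follows from (\ref{eq:trunc}). \hfill$\Box$

\subsection{Proof of Proposition \ref{pr1}}

For a real number $M\ge1$, cut the $i$-th edge of the cube into $\lceil M^{s/s_i}\rceil$ equal parts. This gives between $M$ and $2^dM$ boxes. Place in the interior of the $l$-th box a rescaled copy $\varphi_l$ of a fixed $C^\infty$ bump, with $\|\varphi_l\|_2=1$. For a set $I$ of $k$ boxes, signs $\varsigma\in\{-1,1\}^I$ and $A>0$, put
\[
m_\varsigma=a\sum_{l\in I}\varsigma_l\varphi_l,\qquad a=\frac{c_{11}A}{\sqrt M}.
\]
Then $|m_\varsigma|\le c\,c_{11}A$ and
\[
\|\Delta^q_{i,t}m_\varsigma\|_{L_p(\R^d)}\le c\,c_{11}A\Big(\frac kM\Big)^{1/p}\min\{1,tM^{s/s_i}\}^q
\le c\,c_{11}A\Big(\frac kM\Big)^{1/p}M^s\,t^{s_i}.
\]
For a sufficiently small $c_{11}\in(0,1]$, all $m_\varsigma$ therefore belong to the class whenever
\begin{equation}\label{eq:feas}
A\le1\qquad\text{and}\qquad A\,(k/M)^{1/p}\le2M^{-s}.
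\end{equation}

\textbf{a)} The sample distributions for two sign vectors which differ in one place have Kullback--Leibler divergence $2na^2$. If $na^2\le1$, Assouad's lemma (Tsybakov (2009), Theorem 2.12) thus gives $R\ge c\,ka^2$. The choice $M=n^{1/(2s+1)}$, $k=\lceil M\rceil$, $A=M^{-s}$ yields $R\ge c\,n^{-2s/(2s+1)}$. If $sp<1$, the choice $M=n$, $k=\lceil n^{1-sp}\rceil$, $A=1$ yields $R\ge c\,n^{-sp}$. If $sp\ge1$, then $\gamma=2s/(2s+1)$ and the first bound suffices.

\textbf{b)} Choose $M=n^{1/(b+1)}$, $k=\lceil M^{1-sp}\rceil$ and $A=\min\{1,M^{1/p-s}\}$. Then (\ref{eq:feas}) holds and $ka^2\ge c_{11}^2M^{-b}$. Write $\hat m=\sum_iW_iY_i$ and $W_{l,i}=\int W_i\varphi_l\,dx$. Bessel's inequality in the case $m=0$ gives $\sum_l\EXP\sum_iW_{l,i}^2\le R$. We can therefore choose $I$ such that $\sum_{l\in I}\EXP\sum_iW_{l,i}^2\le kR/M$. For uniformly distributed signs, the Cauchy--Schwarz inequality implies
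\[
\EXP\int\hat m\,m_\varsigma\,dx=a^2\sum_{l\in I}\EXP\sum_{i=1}^nW_{l,i}\,\varphi_l(X_i)\le ka^2\sqrt{Rn/M}.
\]
If $R\le M/(4n)$, it follows that
\[
\frac{ka^2}2\le\EXP\int(m_\varsigma-\hat m)\,m_\varsigma\,dx\le\sqrt{R\,ka^2}.
\]
In either case $R\ge\min\{M/n,ka^2\}/4\ge c\,n^{-b/(b+1)}$.

Finally, $p<2$ implies $b<2s$, so $b/(b+1)<2s/(2s+1)$. The inequality $b/(b+1)<sp$ is clear for $sp\ge1$, and for $sp<1$ it follows from $b=sp$. \hfill$\Box$

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Amid, E., and Warmuth, M. K. (2020). Winnowing with gradient descent. \emph{COLT 2020}.
\item Banerjee, B., and Sarkar, S. (2026). Training neural networks to be locally adaptive. arXiv:2611.22198.
\item Barron, A. R. (1993). Universal approximation bounds for superpositions of a sigmoidal function. \emph{IEEE Transactions on Information Theory} 39.
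\item Chizat, L. (2022). Sparse optimization on measures with over-parameterized gradient descent. \emph{Mathematical Programming} 194.
\item del \'Alamo, M., Li, H., and Munk, A. (2021). Frame-constrained total variation regularization for white noise regression. \emph{Annals of Statistics} 49.
\item Donoho, D. L., and Johnstone, I. M. (1998). Minimax estimation via wavelet shrinkage. \emph{Annals of Statistics} 26.
\item D\~ung, D., Temlyakov, V., and Ullrich, T. (2018). \emph{Hyperbolic Cross Approximation}. Birkh\"auser.
\item Fang, B., Guntuboyina, A., and Sen, B. (2021). Multivariate extensions of isotonic regression and total variation denoising via entire monotonicity and Hardy--Krause variation. \emph{Annals of Statistics} 49.
\item Gy\"orfi, L., Kohler, M., Krzy\.zak, A., and Walk, H. (2002). \emph{A Distribution-Free Theory of Nonparametric Regression}. Springer.
\item Ioffe, S., and Szegedy, C. (2015). Batch normalization: accelerating deep network training by reducing internal covariate shift. \emph{ICML 2015}.
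\item Jacot, A., Gabriel, F., and Hongler, C. (2018). Neural tangent kernel: convergence and generalization in neural networks. \emph{NeurIPS 2018}.
\item Kivinen, J., and Warmuth, M. K. (1997). Exponentiated gradient versus gradient descent for linear predictors. \emph{Information and Computation} 132.
\item Kohler, M. (2025). On the rate of convergence of an over-parametrized deep neural network regression estimate learned by gradient descent. arXiv:2504.03405.
\item Kohler, M., Krzy\.zak, A., and Molinero R\"omer, V. (2026). Estimation of a regression function from dependent data by over-parametrized deep neural networks learned by gradient descent. arXiv:2608.25718.
\item Kohler, M., Molinero R\"omer, V., and Krzy\.zak, A. (2026). Learning of deep neural network regression estimates using gradient descent with pruning. arXiv:2608.25743.
\item Li, J., Nguyen, T. V., Hegde, C., and Wong, R. K. W. (2021). Implicit sparse regularization: the impact of depth and early stopping. arXiv:2108.05574.
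\item Li, Y., and Lin, Q. (2024). Improving adaptivity via over-parameterization in sequence models. \emph{NeurIPS 2024}.
\item Parhi, R., and Nowak, R. D. (2023). Near-minimax optimal estimation with shallow ReLU neural networks. \emph{IEEE Transactions on Information Theory} 69.
\item Pisier, G. (1981). Remarques sur un r\'esultat non publi\'e de B. Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle 1980--1981}, \'Ecole Polytechnique.
\item Qiao, D., Zhang, K., Singh, E., Soudry, D., and Wang, Y.-X. (2024). Stable minima cannot overfit in univariate ReLU networks: generalization by large step sizes. \emph{NeurIPS 2024}.
\item Suzuki, T. (2019). Adaptivity of deep ReLU network for learning in Besov and mixed smooth Besov spaces: optimal rate and curse of dimensionality. \emph{ICLR 2019}.
\item Suzuki, T., and Akiyama, S. (2021). Benefit of deep learning with non-convex noisy gradient descent: provable excess risk bound and superiority to kernel methods. \emph{ICLR 2021}.
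\item Suzuki, T., and Nitanda, A. (2021). Deep learning is adaptive to intrinsic dimensionality of model smoothness in anisotropic Besov space. \emph{NeurIPS 2021}.
\item Tsybakov, A. B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.
\item Va\v{s}kevi\v{c}ius, T., Kanade, V., and Rebeschini, P. (2019). Implicit regularization for optimal sparse recovery. arXiv:1909.05122.
\item Va\v{s}kevi\v{c}ius, T., Kanade, V., and Rebeschini, P. (2020). The statistical complexity of early-stopped mirror descent. \emph{NeurIPS 2020}.
\item Woodworth, B., Gunasekar, S., Lee, J. D., Moroshko, E., Savarese, P., Golan, I., Soudry, D., and Srebro, N. (2020). Kernel and rich regimes in overparametrized models. \emph{COLT 2020}.
\item Yang, Y., and Fan, J. (2026). Approximation and learning of anisotropic and mixed smooth functions by deep ReLU neural networks. arXiv:2605.31152.
\item Zhang, K., and Wang, Y.-X. (2023). Deep learning meets nonparametric regression: are weight decayed DNNs locally adaptive? \emph{ICLR 2023}, arXiv:2204.09664.
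\item Zhou, M., and Ge, R. (2023). Implicit regularization leads to benign overfitting for sparse linear regression. arXiv:2302.00257.
\end{list}

\end{document}
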